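\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\MA}{\cl{MA}}
\newcommand{\AM}{\cl{AM}}
\newcommand{\MAT}{\cl{MATIME}}
\newcommand{\AMT}{\cl{AMTIME}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{An Oracle Against Time Hierarchies for\\ Merlin--Arthur and Arthur--Merlin Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether more time lets Merlin--Arthur and Arthur--Merlin games decide more languages. Hierarchy theorems with polynomial gaps are known for these models if one bit of advice is allowed. Without advice, the following question is a longstanding open problem.
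\begin{itemize}
\item[Q:] Is $\MAT(n^a)\neq\MA$ for every $a$? Is $\AMT(n^a)\neq\AM$ for every $a$?
\end{itemize}
We rule out a relativizable proof of either statement by constructing the following oracle.
\begin{itemize}
\item[$O$:] $\MA=\AM=\cl{IP}=\cl{MIP}=\cl{QCMA}=\cl{QMA}=\cl{QIP}=\MAT(n\log n)$.
\end{itemize}
The collapse extends from polynomial time to every time bound $t(n)\geq 2^{(\log n)^2}$ whose iterates are all subexponential. This essentially matches the gap from which padding yields a hierarchy.

The construction resembles the method by which Egidy (2026) rules out recursive jump operators: a supposedly stronger object is either refuted, or the oracle permits a weak witness to simulate it. Our main tool is a lemma that withdraws such permissions without disturbing the computations that depend on them.
\end{abstract}

\section{Introduction}

This paper is about time hierarchies for the games of Babai and Moran \cite{bm88}. In a Merlin--Arthur game, Merlin sends a proof and Arthur checks it with random coins. In an Arthur--Merlin game, Arthur shows his coins first. In both cases a protocol has to keep a promise: on every input, the best strategy of Merlin succeeds with probability at least $2/3$ or at most $1/3$. A diagonalizing protocol that simulates a protocol without this property may lose the property itself. For this reason the following conjectures are open.
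\begin{align*}
&\textbf{C1: }\textit{For every $a$ it holds that $\MAT(n^a)\neq\MA$.}\\
&\textbf{C2: }\textit{For every $a$ it holds that $\AMT(n^a)\neq\AM$.}
\end{align*}
Both follow from the nondeterministic time hierarchy if Arthur's coins can be removed at a fixed polynomial cost. The classical hierarchy theorems relativize, so it is natural to ask whether their methods can suffice here.
\begin{align*}
&\textbf{Q1: }\textit{Does {\em C1} or {\em C2} hold relative to every oracle?}\\
&\textbf{Q2: }\textit{For which $t$ is $\MAT(n\log n)\neq\MAT(t)$ relative to every oracle?}
\end{align*}
We answer Q1 in the negative and locate the threshold in Q2. We first review what is known.

\subsection{Previous Work}

We restrict ourselves to the results closest to ours. Fortnow and Santhanam \cite{fs07} give a survey.

\paragraph{Hierarchies for semantic classes.}
Deterministic and nondeterministic time have tight hierarchies \cite{hs65,sfm78,zak83}. For probabilistic time, Karpinski and Verbeek \cite{kv87} use padding to separate two time bounds if a constant number of iterations of the gap is exponential. Their argument also applies to $\MAT$ and $\AMT$.

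Polynomial gaps were reached with advice, first for $\cl{BPTIME}$ \cite{bar02,fs04}. Fortnow, Santhanam, and Trevisan \cite{fst04} treat $\MAT$ and $\AMT$ with $O(\log n\log\log n)$ bits of advice. Pervyshev \cite{per05} and van Melkebeek and Pervyshev \cite{mp07} reduce this to one bit. The preprint \cite{note17} claims to remove the advice, but later work continues to list the problem as open \cite{los21,he25,glv25}. For $\cl{IP}$ and $\cl{MIP}$, hierarchies without advice follow from the non-relativizing characterizations $\cl{IP}=\cl{PSPACE}$ and $\cl{MIP}=\cl{NEXP}$ \cite{sha92,bfl91}.

\paragraph{Oracles that collapse time bounds.}
Fortnow and Sipser \cite{fs89} announced an oracle with $\cl{BPP}=\cl{BPTIME}(n)$ and later retracted it. Rettinger and Verbeek \cite{rv01} obtained this collapse for truth-table access to the oracle. We know of no result of this kind for a class that contains $\cl{NP}$.

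Wilson \cite{wil85} and Heller \cite{hel86} code long nondeterministic computations into short oracle words. They force acceptance whenever this is possible and then protect the accepting path. We use this greedy idea. Making $\cl{NP}$ easy for probabilistic machines, however, works against our goal. If $\cl{NP}\subseteq\cl{BPP}$, then $\MA=\cl{PH}$, and C1 follows from the hierarchy for $\Sigma_2$-time.

\paragraph{Witnesses that absorb a jump.}
Egidy \cite{egi26} constructs an oracle relative to which $\cl{TAUT}$ has neither optimal proof systems nor recursive jump operators. He first tries to refute a candidate operator on a valid extension of the oracle. If this fails, the oracle permits a witness proof system to simulate the system that the candidate declares stronger than the witness. The circularity is resolved by Kleene's fixed-point theorem. The analysis shows that a wrong permission could have been revoked by a word that the offending computation does not see.

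Our construction resembles this scheme. The alternative between breaking a promise and relying on it is older and appears, e.g., in \cite{hh88,fs89}.

\subsection{Our Contribution}

\paragraph{Contribution to Q1.}
We construct an oracle with the following property (Corollary~\ref{cor:main}).
\[
O\colon\quad \MA=\AM=\cl{IP}=\cl{MIP}=\cl{QCMA}=\cl{QMA}=\cl{QIP}=\MAT(n\log n).
\]
So neither C1 nor C2 has a relativizable proof, and the same holds for their quantum analogues. The known hierarchies for $\cl{IP}$ and $\cl{MIP}$ fail relative to $O$. There is no restriction on how protocols access the oracle. The unrelativized conjectures remain open, and we do not know whether $n\log n$ can be lowered to $n$.

\paragraph{Contribution to Q2.}
Let $t(n)\geq2^{(\log n)^2}$ be non-decreasing. If all iterates of $t$ are eventually at most $2^n$, then there is an oracle relative to which time $t$ collapses to $\MAT(n\log n)$ in all of the above models (Theorem~\ref{thm:main}). If $t=f^2$ for a time-constructible $f$ with an iterate that eventually exceeds $2^{n^2}$, then there is no such oracle (Proposition~\ref{prop:padding}). Hence relativizable methods cannot substantially improve on padding.

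\subsection{Sketch of the Oracle Construction}

We view a hierarchy theorem as a jump from fast protocols to slow ones, and we absorb this jump one protocol at a time.

\paragraph{Towards a fast witness.}
Given a candidate protocol $M$, we try to break its promise by a valid oracle. If this is impossible, a witness protocol gets permission to simulate $M$. Each input $y$ owns many large sets of short oracle words, called cells. Merlin names a cell, and Arthur checks that a random word of it lies in the oracle. So a nearly full cell is a permission to accept $y$.

The candidate can run the witness on its own code and on inputs longer than its own. We therefore need an oracle that is a fixed point of the coding. Kleene's theorem does not provide one, and we construct it directly.

Granting a permission is harmless if we choose a cell that the relevant computations rarely query. Revoking one is harder, because accepting computations may depend on the whole cell. We remove its words one at a time and keep the short inputs accepted. Since $M$ keeps its promise, only few words can each destroy an acceptance. So when no further word can be removed, the cell is nearly empty. This resembles Nisan's argument about minimal sensitive blocks \cite{nis91}.

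\paragraph{Towards all protocols at once.}
We only know that $M$ keeps its promise on oracles that code the earlier protocols correctly. Thus every change of a single word has to be followed by a repair of the earlier codes, and $M$ must hardly notice the repair. Lemma~\ref{lem:restore} provides this. It produces a valid oracle that keeps prescribed inputs accepted and is close to a prescribed goal oracle. Its proof is an induction on the number of coded protocols.

\section{Basic Definitions and Notations}

\paragraph{Sets.}
Let $\Sigma=\{0,1\}$. We identify an oracle $A\subseteq\Sigma^*$ with its characteristic function. A \emph{partial assignment} is a partial function from $\Sigma^*$ to $\{0,1\}$. For oracles or partial assignments $A$ and $B$, let $A\sd B$ be the set of words on which both are defined and differ.

\paragraph{Weights.}
A \emph{weight} is a function $w\colon\Sigma^*\to\mathbb{R}_{\geq0}$. We write $w(S)=\sum_{p\in S}w(p)$ and $\|w\|=w(\Sigma^*)$. The weight $\delta_p$ is $1$ on $p$ and $0$ elsewhere.

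\paragraph{Time bounds.}
Logarithms are binary, and $t^{(c)}$ is the $c$-fold iterate of $t$. A non-decreasing function $t$ is \emph{tame} if $t(n)\geq2^{(\log n)^2}$ for $n\geq1$ and, for every $c$, $t^{(c)}(n)\leq2^n$ for all large $n$. An example is $2^{\lceil\log n\rceil^2}$.

Given a tame $t$, a function is \emph{modest} if it is eventually bounded by an iterate of $t$. Polynomials are modest. Since $t^{(c)}(n)\geq2^{(\log n)^{2^c}}$, the modest functions are closed under sums, products, composition, and $f\mapsto f^{\log n}$.

\paragraph{Protocols.}
A \emph{protocol} $M$ consists of a clocked probabilistic or quantum oracle machine, the verifier, and a pattern of interaction with one or more provers. We allow the patterns that define $\MA$, $\AM$, $\cl{IP}$, $\cl{MIP}$, $\cl{QCMA}$, $\cl{QMA}$, and $\cl{QIP}$. The time bound also limits the lengths of messages and queries. Provers are unbounded, so the set of their strategies does not depend on the oracle. We define
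\[
M^A(y)=\begin{cases}
1&\text{if some strategy makes the verifier accept with probability at least $2/3$,}\\
0&\text{if every strategy makes it accept with probability at most $1/3$,}\\
\bot&\text{otherwise.}
\end{cases}
\]
If $\bot$ never occurs, then $M$ \emph{decides} $\{y\mid M^A(y)=1\}$ relative to $A$.

\paragraph{Complexity classes.}
$\MAT^A(T)$ and $\AMT^A(T)$ consist of the languages decided relative to $A$ by protocols of the respective pattern in time $O(T)$. The seven classes above are defined in the same way with polynomial time. Each of them contains $\MA$, relative to every oracle.

\section{Tests for Protocols and Hierarchies for Large Gaps}

Our construction uses only one property of protocols, namely that acceptance is stable under changes of small weight. For classical verifiers this is the observation behind the oracles of \cite{fs88,frs94}. It is a one-sided form of Aaronson's randomized certificate complexity \cite{aar08}.

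\begin{lemma}\label{lem:test}
Let $M^A(y)=1$ and let $T$ be the time bound of $M$ on $y$. There is a weight $w$, supported on words of length at most $T$, such that $\|w\|\leq36T^2$ and $w(A\sd B)\geq1$ for every oracle $B$ with $M^B(y)=0$.
\end{lemma}
\begin{proof}
Fix a strategy that succeeds relative to $A$ with probability at least $2/3$. Relative to $B$ it succeeds with probability at most $1/3$.

For a classical verifier, let $w(p)$ be three times the probability that $p$ is queried in the run with $A$. The two runs coincide until a word of $A\sd B$ is queried. So such a query has probability at least $1/3$.

For a quantum verifier, the purified interaction is a quantum algorithm with at most $T$ queries. Let $q_i(p)$ be the squared amplitude on $p$ in the $i$-th query of the run with $A$. By the hybrid argument of \cite{bbbv97}, the two final states have distance at most $2\sum_i\sqrt{q_i(A\sd B)}$. Their distance is at least $1/3$. The Cauchy--Schwarz inequality shows that $w=36T\sum_iq_i$ has the required properties.
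\end{proof}

We call such a weight a \emph{test}. For comparison with our main theorem, we record what the padding argument of \cite{kv87} gives.

\begin{proposition}\label{prop:padding}
Let $f(n)>n$ be time-constructible, and suppose that $f^{(c)}(n)\geq2^{n^2}$ for some $c$ and all large $n$. Then $\MAT^A(n\log n)\neq\MAT^A(f^2)$ for every oracle $A$.
\end{proposition}
\begin{proof}
Assume equality and let $g_i=f^{(i)}$. For $i\geq1$, padding inputs to length $g_i(n)$ gives
\[
\MAT^A(g_{i+1}^2)\subseteq\MAT^A(g_i\log g_i)\subseteq\MAT^A(g_i^2).
\]
Hence $\cl{DTIME}^A(g_c^2)\subseteq\MAT^A(n\log n)\subseteq\cl{DTIME}^A(2^{O(n\log n)})$. This contradicts the deterministic time hierarchy theorem.
\end{proof}

\section{Oracle Against a Positive Answer to Q1}

Throughout this section we fix a tame function $t$ and consider only protocols with modest time bounds.

\subsection{Notation for the Oracle Construction}

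\paragraph{Epochs.}
The \emph{epoch of an oracle word} $p$ is the least $m\geq0$ with $|p|\leq(m+1)2^{m+1}$. The \emph{epoch of an input} $y\neq\varepsilon$ is the $m$ with $2^{m-1}\leq|y|<2^m$. Put\[
s_m=2^{2^m}\qquad\text{and}\qquad z_m=s_m^{\,m}.
\]
A partial assignment has \emph{size $D$} if, for every $m$, it is defined on at most $s_m^D$ words of epoch $m$. Such an assignment may be infinite.

\paragraph{Lists and instances.}
A \emph{list} has entries $1,\dots,K$, where $K$ is even. The odd entries are blank and only serve to organize an induction. An even entry $j$ consists of a protocol $M_j$ and a start epoch $e_j$ with $2^{e_j}>j$.

An \emph{instance} is a pair $u=(j,y)$, where $j\leq K$ is even and $y$ has epoch at least $e_j$. Its \emph{index} is $j$, and its epoch is that of $y$. There are at most $Ks_m$ instances of epoch at most $m$.

An oracle $A$ \emph{accepts} $u$ if $M_j^A(y)=1$, and it \emph{rejects} $u$ if $M_j^A(y)=0$. Whenever $A$ accepts $u$, we fix a test $w_u^A$ according to Lemma~\ref{lem:test}.

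\paragraph{Cells.}
Let $u=(j,y)$ have epoch $m$, and let $h(u)$ be the word $1^j0y1$ padded with zeros to length $2^{m+1}$. For each $i\in\Sigma^{m2^m}$, the set $\{h(u)\,i\,r\mid r\in\Sigma^{m2^m}\}$ is a \emph{cell} of $u$. So $u$ has $z_m$ cells, each consisting of $z_m$ words of epoch $m$. Their union is the \emph{region} of $u$. Distinct instances have disjoint regions.

An assignment \emph{codes $u$ as yes} if some cell of $u$ has at least $2z_m/3$ ones. It \emph{codes $u$ as no} if every cell of $u$ has at most $z_m/3$ ones.

\subsection{Oracle Construction}

\paragraph{Witness protocols.}
The witness for entry $j$ works as follows on an input $y$ of epoch $m\geq e_j$. Merlin sends $i\in\Sigma^{m2^m}$. Arthur draws $r\in\Sigma^{m2^m}$ and accepts if and only if $h(j,y)\,i\,r$ is in the oracle. The finitely many shorter inputs are handled by a table. This takes time $O(n\log n)$.

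\begin{observation}\label{obs:witness}
Let $M_j$ decide $L$ relative to $A$. Suppose that $A$ codes every instance of index $j$ as yes if it accepts it, and as no if it rejects it. Then $L\in\MAT^A(n\log n)$.
\end{observation}

\paragraph{Valid oracles.}
We define states and the sets $\V_0,\dots,\V_K$ of valid oracles by simultaneous recursion on $k$.

\begin{definition}[States]
A \emph{$k$-state} is a triple $(e,P,\sigma)$. Here $P$ is an assignment to all words of epoch below $e$, and $\sigma$ is a partial assignment to words of epoch at least $e$. For every instance $u$ of index $j\leq k$ and epoch below $e$, we require one of the following.
\begin{itemize}
\item $P$ codes $u$ as yes.
\item $P$ codes $u$ as no, and every oracle in $\V_{j-1}$ that extends $P\cup\sigma$ rejects $u$.
\end{itemize}
\end{definition}

\begin{definition}[Valid oracles]
An oracle $A$ belongs to $\V_k$ if it satisfies the following requirements.
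\begin{itemize}
\item[V1] For every instance $u$ of index at most $k$, either $A$ accepts $u$ and codes it as yes, or $A$ rejects $u$ and codes it as no.

(Meaning: The witnesses for the first $k$ entries are correct.)
\item[V2] There is a $D$ such that for infinitely many $e$ there is a $k$-state $(e,P,\sigma)$ with $\sigma$ of size $D$ and $P\cup\sigma\subseteq A$.

(Meaning: Few words suffice to keep the no-codes in a prefix of $A$ true. So the construction can continue after fixing this prefix.)
\end{itemize}
\end{definition}

\begin{observation}
Every oracle is in $\V_0$. We have $\V_k\subseteq\V_{k-1}$, with equality for odd $k$. A $k$-state is also a $(k-1)$-state, and it remains a $k$-state when $\sigma$ is extended. These notions depend only on the first $k$ entries.
\end{observation}

A finite partial assignment $\beta$ \emph{settles} the list if, for every even $j$, each oracle in $\V_{j-1}$ that extends $\beta$ accepts or rejects each instance of index $j$.

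\begin{observation}\label{obs:survive}
Let $\beta$ settle the list, and let $B\in\V_i$ extend $\beta$. If $A$ accepts an instance $u$ of index at most $i+2$ and $w_u^A(A\sd B)<1$, then $B$ accepts $u$.
\end{observation}
\begin{proof}
The index $j$ of $u$ is even, so $\V_i\subseteq\V_{j-2}=\V_{j-1}$. Hence $B$ accepts or rejects $u$, and the test excludes rejection.
\end{proof}

\paragraph{Propagated weights.}
Changing a word may destroy an acceptance. The corresponding permission must then be revoked, which may destroy further acceptances. The following operators charge all of this to the original change.

\begin{definition}\label{def:pi}
Fix an oracle $G$. We define linear operators $\Pi_0,\dots,\Pi_K$ on weights by recursion, first on $k$ and then on the epoch of a word $p$. If $p$ lies in the region of an instance $u$ of index $j\leq k$ that $G$ accepts, put
\[
\Pi_k\delta_p=\delta_p+\Pi_k\rho_u,
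\]
where $\rho_u$ is the restriction of $2\,\Pi_{j-1}w_u^G$ to the epochs below that of $u$. Otherwise put $\Pi_k\delta_p=\delta_p$. Finally, let
\[
\mu_G(p)=\sum_u(\Pi_Kw_u^G)(p),
\]
where $u$ ranges over the instances that $G$ accepts and whose epoch is at most that of $p$.
\end{definition}

In an expression $\Pi_kw_u^G$, the operator is always the one for $G$. An induction on epochs shows that $w=\Pi_0w\leq\Pi_1w\leq\dots\leq\Pi_Kw$ pointwise.

\begin{lemma}\label{lem:mu}
There is an $e_*$, depending on $K$ and the protocols but not on the start epochs, with the following property. For every $G$ and every $m\geq e_*$, the words of epoch $m$ have total $\mu_G$-weight at most $s_m^2$.
\end{lemma}
\begin{proof}
Let $T(n)\geq n$ be a non-decreasing modest bound on the running times and on the norms of the tests for inputs of length at most $n$. Let $\kappa_k(n)$ be the supremum of $\|\Pi_k\delta_p\|$ over all $|p|\leq n$, all $G$, and all start epochs. Then $\kappa_0=1$.

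If $p$ lies in the region of $u=(j,y)$ with $j\leq k$, then $|y|\leq|p|\leq n$. Therefore $\|\rho_u\|\leq2T(n)\kappa_{k-1}(T(n))$. Each step of the recursion lowers the epoch, and $p$ has epoch at most $\log n$. Hence
\[
\kappa_k(n)\leq\bigl(1+2T(n)\kappa_{k-1}(T(n))\bigr)^{\log n},
\]
and $\kappa_K$ is modest by induction. The total weight in question is at most $s_m\cdot K\,T(2^m)\,\kappa_K(T(2^m))$. The second factor is a modest function of $2^m$, so it is at most $s_m$ for large $m$.
\end{proof}

A word $p$ of epoch $m\geq e_*$ is \emph{$C$-heavy for $G$} if $\mu_G(p)\geq s_m^{-C}$. Epoch $m$ contains at most $s_m^{C+2}$ such words.

\paragraph{Restoring validity.}
In the next lemma, $X$ contains the instances that must stay accepted, and $G$ is the goal oracle.

\begin{lemma}\label{lem:restore}
Let $\beta$ settle the list, let $1\leq k\leq K$, and let $C,D\in\mathbb{N}$. Let $(e,P,\sigma)$ be a $k$-state such that $\beta\subseteq P$, $\sigma$ has size $D$, $e\geq e_*$, and $D+10^k\leq e/4$. Let $G$ be an oracle, and let $X$ be a set of instances of index at most $k+1$ and epoch at most $e$. Assume the following.
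\begin{itemize}
\item[R1] Some oracle in $\V_{k-1}$ extends $P\cup\sigma$ and accepts all instances in $X$ as well as all instances of index $k$ that $P$ codes as yes.
\item[R2] For every $m\geq e$, the assignment $\sigma$ contains the values of $G$ on all words of epoch $m$ that are $(C+10^k)$-heavy for $G$. Moreover, $\sigma$ differs from $G$ on at most $s_m^C$ words of epoch $m$.
\end{itemize}
Then there is an oracle $B\in\V_k$ that extends $P\cup\sigma$ and accepts all instances in $X$. If $G\in\V_k$, then in addition
\begin{equation}\label{eq:damage}
w_u^G(G\sd B)\leq(\Pi_kw_u^G)(G\sd P)+\tfrac14
\end{equation}
for every instance $u$ of epoch at most $e$ that $G$ accepts.
\end{lemma}

\begin{proof}
We use induction on $k$ and assume the lemma for $1,\dots,k-1$. Put $g=10^{k-1}$, and note that $e\geq40$.

We build $B$ in rounds $m=e,e+1,\dots$. At the start of round $m$ we have a $k$-state $(m,P_m,\sigma_m)$. Let $Y_m$ consist of $X$ and the instances of index at most $k$ that $P_m$ codes as yes. We maintain the following invariant.
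\begin{itemize}
\item[(I)] Some oracle in $\V_{k-1}$ extends $P_m\cup\sigma_m$ and accepts all instances in $Y_m$.
\end{itemize}
For $(e,P_e,\sigma_e)=(e,P,\sigma)$ this follows from R1 and V1.

To \emph{pin} an oracle $A$ means to add its values on its $g$-heavy words to the partial assignment of the current state, in all epochs that the state has not yet fixed. We pin one oracle in each round, and temporarily a second one. This adds at most $(\ell+2)s_\ell^{g+2}\leq s_\ell^{g+3}$ words of epoch $\ell$ in total. Hence the partial assignment of every state below
\begin{equation}\label{eq:size}
\text{has size $D+g+4$ and differs from $G$ on at most $s_\ell^{C+g+4}$ words of epoch $\ell$.}
\end{equation}
For $i<k$ we have $g+4+10^i\leq10^k$. So the numerical hypotheses hold whenever we invoke the lemma for such an $i$.

We first put the induction hypothesis into the form in which it is needed.

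\begin{claim}\label{cl:chain}
Let $(m',P',\sigma')$ be a $(k-1)$-state with $m'\geq e$, $\beta\subseteq P'$, and $\sigma'$ of size $D+g+4$. Let $A\in\V_{k-1}$ extend $\sigma'$ and be pinned in $\sigma'$. Let $Y$ be a set of instances of index at most $k+1$ and epoch at most $m'$ that $A$ accepts. Assume that $Y$ contains all instances of index below $k$ that $P'$ codes as yes, and that $(\Pi_Kw_u^A)(A\sd P')<1/2$ for all $u\in Y$.

Let $i<k$ be odd. Suppose that some $E\in\V_{i-1}$ extends $P'\cup\sigma'$ and accepts a set $X'$ of instances of index at most $i+1$ and epoch at most $m'$. Then some oracle in $\V_{k-1}$ extends $P'\cup\sigma'$ and accepts all instances in $X'\cup Y$.
\end{claim}
\begin{proof}
Apply the lemma for $\ell=i,i+1,\dots,k-1$ in turn, always with the state $(m',P',\sigma')$, the set $X'$, the goal $A$, and the constant $0$ in place of $C$. Condition R2 holds because $A$ is pinned and extends $\sigma'$. For $\ell=i$, the oracle $E$ satisfies R1, since there are no instances of odd index.

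Let $E_\ell\in\V_\ell$ be the oracle obtained for $\ell$. By (\ref{eq:damage}), $w_u^A(A\sd E_\ell)<3/4$ for all $u\in Y$. By Observation~\ref{obs:survive}, $E_\ell$ accepts the members of $Y$ of index at most $\ell+2$. So $E_\ell$ satisfies R1 for the next application, and $E_{k-1}$ is the required oracle.
\end{proof}

We now describe round $m$. Write $s=s_m$, $z=z_m$, and $x=s^{\lceil m/2\rceil}$. A \emph{current} instance is one of epoch $m$ and index at most $k$.

\medskip\noindent\textbf{Step 1: Deciding the current instances.}
Among the oracles satisfying (I), choose an oracle $A$ that accepts the largest number of current instances. Let $Y$ consist of $Y_m$ and these instances. Obtain $\sigma'$ from $\sigma_m$ by pinning $A$.

\begin{claim}\label{cl:reject}
Let $u\notin Y$ be a current instance of index $j$. Then every oracle in $\V_{j-1}$ that extends $P_m\cup\sigma'$ rejects $u$.
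\end{claim}
\begin{proof}
Otherwise some such oracle $E$ accepts $u$, because $\beta$ settles the list. We have $E\in\V_{j-2}$ and $A\sd P_m=\emptyset$. Apply Claim~\ref{cl:chain} to the state $(m,P_m,\sigma')$ with $i=j-1$ and $X'=\{u\}$. This yields an oracle that satisfies (I) and accepts $Y\cup\{u\}$, contrary to the choice of $A$.
\end{proof}

\noindent\textbf{Step 2: Planning the words of epoch $m$.}
We define an assignment $Q$ to the words of epoch $m$. It copies $G$, except for the following changes in the region of each current instance $u$. The word ``lightest'' refers to $\mu_G$.
\begin{itemize}
\item[(a)] If $u\in Y$ and $G$ does not code $u$ as yes, fill a lightest cell of $u$ with ones.
\item[(b)] If $u\in Y$ and $G$ codes $u$ as yes, choose a cell with at least $2z/3$ ones. If it has fewer than $3z/4$ ones, turn its $x$ lightest zeros into ones.
\item[(c)] If $u\notin Y$ and $G$ codes $u$ as no, then in every cell with more than $z/4$ ones, turn the $x$ lightest ones into zeros.
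\item[(d)] If $u\notin Y$ and $G$ does not code $u$ as no, fill the region with zeros. We say that $u$ is \emph{revoked}.
\end{itemize}
In cases (a) to (c), the changed words carry at most a fraction $4x/z$ of the $\mu_G$-weight of the region. By Lemma~\ref{lem:mu},
\begin{equation}\label{eq:plan}
\text{the changes in (a) to (c) have total $\mu_G$-weight at most $4xs^2/z\leq1/s$.}
\end{equation}
Let $Q'$ be $Q$ overwritten by $\sigma'$. By (\ref{eq:size}), this affects at most $s^{m/4}\leq x/2$ words. Thus $Q'$ codes the current instances with a margin:
\begin{itemize}
\item Each current $u\in Y$ has a cell with at least $2z/3+x/2$ ones in $Q'$.
\item For each current $u\notin Y$, every cell has at most $z/3-x/2$ ones in $Q'$.
\end{itemize}

\noindent\textbf{Step 3: Approaching the plan.}
Consider the oracles in $\V_{k-1}$ that extend $P_m\cup\sigma'$ and accept all instances in $Y$. The oracle $A$ is one of them. Choose such an oracle $A'$ for which $|A'\sd Q'|$ is minimal. By V1 and Claim~\ref{cl:reject}, $A'$ codes a current instance of index below $k$ as yes if it belongs to $Y$, and as no otherwise.

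\begin{claim}\label{cl:close}
It holds that $|A'\sd Q'|\leq2s^2$.
\end{claim}
\begin{proof}
Call $v\in A'\sd Q'$ \emph{movable} if flipping $v$ in $A'$ leaves the codes of all current instances of index below $k$ unchanged. Both $A'$ and $Q'$ agree with $\sigma'$, so $\sigma'$ is undefined on $v$.

We show that every movable $v$ satisfies $\mu_{A'}(v)\geq1/2$. Assume otherwise. Let $E$ be $A'$ with $v$ flipped, and let $P'$ be the restriction of $E$ to the epochs up to $m$. Let $\sigma''$ be the restriction of $\sigma'$ to the epochs above $m$, with $A'$ pinned. Then $P'\cup\sigma''$ extends $P_m\cup\sigma'$. By movability and Claim~\ref{cl:reject}, $(m+1,P',\sigma'')$ is a $(k-1)$-state. Moreover, $A'\sd P'=\{v\}$, and every $u\in Y$ satisfies
\[
(\Pi_Kw_u^{A'})(v)\leq\mu_{A'}(v)<1/2.
\]
Hence some oracle in $\V_{k-1}$ extends $P'\cup\sigma''$ and accepts all instances in $Y$. For $k=1$ this is $E$ itself, by Observation~\ref{obs:survive}. For $k>1$ we obtain it from Claim~\ref{cl:chain}, applied to $A'$ with $i=1$ and $X'=\emptyset$. This oracle is closer to $Q'$ than $A'$ is, a contradiction. By Lemma~\ref{lem:mu}, there are therefore at most $2s^2$ movable words.

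It remains to show that every $v\in A'\sd Q'$ is movable. Suppose that flipping $v$ destroys the code of $u$.

If $u\notin Y$, then the cell of $v$ has more than $z/3-1$ ones in $A'$. By the margin, at least $x/2-1$ of them are zeros in $Q'$. These words are movable.

If $u\in Y$, then every cell of $u$ has fewer than $2z/3+1$ ones in $A'$. By the margin, some cell has at least $x/2-1$ zeros of $A'$ that are ones in $Q'$. These words are movable as well.

Both cases are impossible, because $x/2-1>2s^2$.
\end{proof}

Let $P_{m+1}$ be the restriction of $A'$ to the epochs up to $m$, and let $\sigma_{m+1}$ be the restriction of $\sigma'$ to the epochs above $m$. By Claim~\ref{cl:close} and the margins, $P_{m+1}$ codes every current instance, including those of index $k$, as yes if it is in $Y$ and as no otherwise. By Claim~\ref{cl:reject}, $(m+1,P_{m+1},\sigma_{m+1})$ is a $k$-state. We have $Y_{m+1}=Y$, so $A'$ establishes (I). This ends the round.

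\medskip\noindent\textbf{Validity of the limit.}
Let $B=\bigcup_mP_m$. It extends every $P_m\cup\sigma_m$, so V2 holds by (\ref{eq:size}).

Let $u$ be an instance that is in $X$ or has index at most $k$. Take $m$ so large that $u$ and all words its protocol can query have epoch below $m$. On these words, $B$ agrees with the oracle from (I). That oracle accepts $u$ if $u\in Y_m$. Otherwise $P_m$ codes $u$ as no, and the oracle rejects $u$ by the definition of a state. So $B$ satisfies V1 and accepts all instances in $X$.

\medskip\noindent\textbf{Distance from the goal.}
From now on let $G\in\V_k$, and let $\Pi$ and $\rho$ refer to $G$. By V1, $G$ accepts every revoked instance. The next claim says that a revocation is always caused by changes in earlier epochs.

\begin{claim}\label{cl:revoke}
Every revoked instance $u$ satisfies $\rho_u(G\sd B)\geq1$.
\end{claim}
\begin{proof}
Let $u$ have index $j$ and epoch $m$, and let $A$ and $\sigma'$ be as in round $m$. Apply the lemma for $j-1$ with the state $(m,P_m,\sigma')$, the empty set of instances, the goal $G$, and the constant $C+g+4$. The oracle $A$ satisfies R1, since $j-1$ is odd. Condition R2 follows from (\ref{eq:size}) and from R2 for $\sigma$, since $C+g+4+10^{j-1}\leq C+10^k$.

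We obtain $B'\in\V_{j-1}$ extending $P_m\cup\sigma'$. By Claim~\ref{cl:reject}, $B'$ rejects $u$. Therefore
\[
1\leq w_u^G(G\sd B')\leq(\Pi_{j-1}w_u^G)(G\sd P_m)+\tfrac14=\tfrac12\rho_u(G\sd B)+\tfrac14.\qedhere
\]
\end{proof}

For $m\geq e$, let $N_m$ consist of the words of epoch $m$ in $G\sd B$ that lie outside the regions of revoked instances. Each word of $N_m$ is of one of three kinds.
\begin{itemize}
\item It was changed in one of the cases (a) to (c).
\item It is one of the at most $s_m^{C+g+4}$ words on which $\sigma'$ differs from $G$.
\item It is one of the at most $2s_m^2$ words of $A'\sd Q'$.
\end{itemize}
By R2, words of the last two kinds are not $(C+10g)$-heavy for $G$. Together with (\ref{eq:plan}) this gives
\[
\mu_G(N_m)\leq s_m^{-1}+\bigl(s_m^{C+g+4}+2s_m^2\bigr)s_m^{-C-10g}\leq2s_m^{-1}.
\]
So $N=\bigcup_{m\geq e}N_m$ satisfies $\mu_G(N)\leq1/4$.

Put $S=(G\sd P)\cup N$. We show by induction on the epoch that $(\Pi_k\delta_p)(S)\geq1$ for every $p\in G\sd B$. This is clear for $p\in S$. Any other $p$ lies in the region of a revoked instance $u$. The weight $\rho_u$ is supported on lower epochs, so the induction hypothesis and Claim~\ref{cl:revoke} yield
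\[
(\Pi_k\delta_p)(S)\geq\sum_q\rho_u(q)\,(\Pi_k\delta_q)(S)\geq\rho_u(G\sd B)\geq1.
\]
Now let $u$ be any instance of epoch at most $e$ that $G$ accepts. Then $\Pi_kw_u^G\leq\mu_G$ on $N$, and by linearity
\[
w_u^G(G\sd B)\leq(\Pi_kw_u^G)(S)\leq(\Pi_kw_u^G)(G\sd P)+\mu_G(N).
\]
This proves (\ref{eq:damage}) and the lemma.
\end{proof}

\paragraph{Oracle construction.}
Enumerate the countably many protocols whose clock has the form $c\cdot t^{(c)}(n+1)$. Every modest time bound is dominated by such a clock. We maintain a list of some length $K$ and an assignment $\beta$ to all words below some length, subject to two conditions:
\begin{itemize}
\item $\beta$ settles the list.
\item Some oracle in $\V_K$ extends $\beta$.
\end{itemize}
Initially the list and $\beta$ are empty. We treat each protocol $M$ by the following task.

\medskip
\centerline{\textbf{Task} $M$}
\begin{enumerate}
\item If there are an oracle $A\in\V_K$ extending $\beta$ and an input $y$ with $M^A(y)=\bot$, then extend $\beta$ properly along $A$ until it covers all words that $M$ can query on $y$.

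(Meaning: $M$ breaks its promise relative to the final oracle.)
\item Otherwise, choose $A\in\V_K$ extending $\beta$. Let $D$ be its constant from V2, and choose a $K$-state $(e,P,\sigma)$ as in V2 with $e$ sufficiently large. Append to the list a blank entry and the protocol $M$ with start epoch $e$. Replace $\beta$ by $P$.

(Meaning: $M$ cannot be refuted, so its witness is permitted to simulate it.)
\end{enumerate}
In Case 2, ``sufficiently large'' means that $P$ properly extends $\beta$, that $e$ is at least the constant $e_*$ of the longer list, and that $e/4\geq D+2\cdot10^{K+2}+3$. Such an $e$ exists because $e_*$ does not depend on the start epochs.

\begin{lemma}\label{lem:task}
Every task preserves both conditions.
\end{lemma}
\begin{proof}
This is clear in Case 1. In Case 2 we have $\V_{K+1}=\V_K$. Since Case 1 did not apply, $\beta$ settles the longer list, and so does $P$.

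No new instance has epoch below $e$, so $(e,P,\sigma)$ is a $(K+2)$-state. Add to $\sigma$ the values of $A$ on its $10^{K+2}$-heavy words of epoch at least $e$. The result has size $D+10^{K+2}+3$. Apply Lemma~\ref{lem:restore} with $k=K+2$, $X=\emptyset$, $G=A$, and $C=0$. The oracle $A$ satisfies R1, and R2 holds by construction. We obtain an oracle in $\V_{K+2}$ that extends $P$.
\end{proof}

\begin{definition}[Desired oracle]
Let $O$ be the union of the assignments $\beta$ over all tasks.
\end{definition}

Each task extends $\beta$ properly, so $O$ is defined on all words.

\begin{theorem}\label{thm:main}
Let $t$ be tame. There is an oracle $O$ such that every language decided relative to $O$ by a protocol with a modest time bound belongs to $\MAT^O(n\log n)$. In particular,
\[
\AMT^O(t)=\MAT^O(t)=\AMT^O(t^{(c)})=\MAT^O(n\log n)\quad\text{for all }c\geq1.
\]
\end{theorem}
\begin{proof}
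Let $M$ decide $L$ relative to $O$. Case 1 of Task $M$ would have fixed an input $y$ with $M^O(y)=\bot$. So $M$ became some entry $j$ of the list.

Let $u$ be an instance of index $j$. After some later task, $\beta$ covers the region of $u$ and all words that $M$ can query on $u$. By Lemma~\ref{lem:task}, $O$ agrees on these words with an oracle in $\V_K\subseteq\V_j$. By V1, $O$ codes $u$ as yes if it accepts $u$, and as no if it rejects $u$. Observation~\ref{obs:witness} gives $L\in\MAT^O(n\log n)$.

The reverse inclusions in the displayed line hold because $t$ dominates every polynomial and $\MA^O\subseteq\AM^O$.
\end{proof}

\begin{corollary}\label{cor:main}
There is an oracle relative to which
\[
\MA=\AM=\cl{IP}=\cl{MIP}=\cl{QCMA}=\cl{QMA}=\cl{QIP}=\MAT(n\log n).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $t(n)=2^{\lceil\log n\rceil^2}$. Polynomials are modest, and each of the classes contains $\MAT^O(n\log n)$.
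\end{proof}

\begin{corollary}
Question Q1 has a negative answer. Neither C1 nor C2 can be proved by relativizable means.
\end{corollary}
\begin{proof}
Relative to the oracle of Corollary~\ref{cor:main}, C1 fails for $a=2$. The simulation of Merlin--Arthur games by Arthur--Merlin games \cite{bm88} relativizes and has a fixed polynomial overhead. So there is an $a$ with $\AM^O=\MAT^O(n\log n)\subseteq\AMT^O(n^a)$, and C2 fails as well.
\end{proof}

\end{document}
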